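\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\proj}{\operatorname{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[theo]{Remark}

\title[Beyond subspace concentration]
{The logarithmic Minkowski problem beyond subspace concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A measure on the sphere, not contained in a closed hemisphere, is shown to be a
cone-volume measure once the subspace concentration condition holds on the
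subspaces that are essential for its support. The closed sets on which every
measure is a cone-volume measure are determined. For discrete measures,
existence is also proved when concentration fails on essential subspaces,
provided that the offending subspaces form a non-contractible complex and no
essential subspace is borderline.
\end{abstract}

\maketitle

\section{Introduction}

We work in Euclidean space $\rn$, $n\ge2$, with origin $o$ and unit sphere
$\sn$. By a {\it convex body} we mean a compact convex set with interior points.
If a polytope contains $o$, then joining $o$ to the facets cuts the polytope
into cones. Placing the volume of each cone at the outer unit normal of its base
produces a measure on $\sn$. For an arbitrary convex body $K$ containing $o$,
this becomes the {\it cone-volume measure}
\[
dV_K=\frac1n\,h_K\,dS_K ,
\]
where $h_K$ is the support function and $S_K$ is the surface area measure. As in
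\cite{CLZ}, the origin may lie on the boundary of $K$ unless we say otherwise.

\vskip 6pt
\noindent
{\bf Logarithmic Minkowski problem.}
Which finite Borel measures on $\sn$ are cone-volume measures of convex bodies?
\vskip 6pt

For a non-zero finite Borel measure $\mu$ on $\sn$ and a linear subspace $\xi$,
write $\mu(\xi)=\mu(\xi\cap\sn)$ and $|\mu|=\mu(\sn)$. A subspace with
$0<\dim\xi<n$ will be called {\it light}, {\it critical} or {\it heavy}
according as
\[
\frac{\mu(\xi)}{|\mu|}-\frac{\dim\xi}{n}
\]
is negative, zero or positive. We say that $\mu$ {\it splits} along $\xi$ if it
is concentrated on $\xi\cup\xi'$ for some subspace $\xi'$ complementary to
$\xi$. The {\it subspace concentration condition} demands that no subspace be
heavy and that $\mu$ split along every critical subspace.

B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} proved that this condition
characterizes the cone-volume measures of origin-symmetric convex bodies among
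even measures. The case of polygons is due to Stancu \cite{Sta}. The condition
remains necessary for bodies with centroid at the origin, by Henk and Linke
\cite{HL} and B\"or\"oczky and Henk \cite{BHe}. Uniqueness for such bodies, up
to dilating direct summands, was recently obtained by Liu, Sun and Xiong
\cite{LSX}, who build on the proof of the logarithmic Brunn--Minkowski
inequality in \cite{OAI}.

Without evenness, two general existence theorems are available. Chen, Li and Zhu
\cite{CLZ} showed that the subspace concentration condition is always
sufficient. B\"or\"oczky, Heged\H{u}s and Zhu \cite{BHZ}, extending a theorem of
Zhu \cite{Zhu} on normals in general position, showed that for a {\it discrete}
measure whose support positively spans $\rn$, the condition need only be imposed
on the subspaces that are positively spanned by points of the support. Neither
theorem contains the other. Necessary conditions involving antipodal atoms were
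found in \cite{BH,LLSX,LW}, and quadrilaterals were treated completely in
\cite{LLSX}.

The purpose of this paper is to combine the two existence theorems, and then to
prove existence in a range where both fail.

\begin{defi}
Let $\Omega\subset\sn$ be closed. A subspace $\xi$ with $0<\dim\xi<n$ is
{\it essential} for $\Omega$ if, for every $\delta>0$, it lies in the closed
convex cone generated by
\[
\Omega_\delta(\xi)=\{u\in\Omega:\dist(u,\xi)\le\delta\}.
\]
A measure $\mu$ satisfies the {\it essential subspace concentration condition}
if, among the subspaces essential for $\supp\mu$, none is heavy and $\mu$ splits
along each critical one.
\end{defi}

For finite $\Omega$, a subspace $\xi$ is essential exactly when it is positively
spanned by $\Omega\cap\xi$. This is the notion introduced in \cite{BHZ}. For
even measures, the essential condition is equivalent to the original one.

\begin{theo}\label{general}
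Suppose the finite Borel measure $\mu$ on $\sn$ is not concentrated on a closed
hemisphere and satisfies the essential subspace concentration condition. Then
$\mu$ is the cone-volume measure of a convex body containing the origin.
\end{theo}

When $\mu$ is discrete, the origin is an interior point (Remark~\ref{interior}).
Measures on a hemisphere are included in Theorem~\ref{strict}. A consequence is
the following definitive form of Zhu's theorem.

\begin{theo}\label{supports}
Let $\Omega\subset\sn$ be closed and non-empty. Every finite Borel measure with
support $\Omega$ is the cone-volume measure of a convex body containing the
origin if and only if the origin does not lie in the convex hull of $n$ or fewer
points of $\Omega$.
\end{theo}

We turn to measures that do have heavy essential subspaces. Let $U\subset\sn$ be
finite and not contained in a closed hemisphere, and let $\mu$ be a non-zero
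measure concentrated on $U$. Denote by $\Delta(U,\mu)$ the simplicial complex
whose vertices are the heavy subspaces that are essential for $U$, and whose
simplices are the chains of such subspaces under inclusion. The empty complex is
not regarded as contractible. Our main result is as follows.

\begin{theo}\label{main}
Suppose no subspace essential for $U$ is critical for $\mu$. If $\Delta(U,\mu)$
is not contractible, then $\mu$ is the cone-volume measure of a polytope that
contains the origin and has its facet normals in $U$. If $\supp\mu=U$, then the
origin is an interior point of this polytope.
\end{theo}

The theorem of \cite{BHZ}, with strict inequalities, is the case where
$\Delta(U,\mu)$ is empty. Thus one heavy essential subspace may obstruct
existence, while several of them can restore it. In $\R^3$, for instance, if all
essential lines are light and no essential plane is critical, then a solution
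exists unless there is {\it exactly one} heavy essential plane.

In low dimensions, nothing more can be deduced from knowing which essential
subspaces are heavy.

\begin{theo}\label{sharp}
Suppose $n\le3$, $\supp\mu=U$, and no subspace essential for $U$ is critical.
Consider all measures with support $U$ that have the same heavy and the same
light essential subspaces as $\mu$. All of them are cone-volume measures if and
only if $\Delta(U,\mu)$ is not contractible.
\end{theo}

Since $U$ may be larger than the support, Theorem~\ref{main} also yields
criteria in which no topology appears.

\begin{coro}\label{maximal}
Let $\mu$ be a non-zero finitely supported measure with no critical subspace.
Suppose some heavy subspace $\eta$, maximal with respect to inclusion, meets
$\supp\mu$ in a subset of an open hemisphere. Then $\mu$ is the cone-volume
measure of a polytope containing the origin. In particular, this holds if
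$\mu(\{u\})>\frac{n-1}{n}|\mu|$ and $\mu(\{-u\})=0$ for some $u$.
\end{coro}

The complex also bounds the number of solutions from below. Let $b(U,\mu)$ be
the sum of the reduced rational Betti numbers of $\Delta(U,\mu)$, so that
$b(U,\mu)=1$ for the empty complex.

\begin{theo}\label{count}
For almost every probability measure $\mu$ with support $U$, the number of
polytopes with the origin in their interior and with cone-volume measure $\mu$
is finite, is at least $b(U,\mu)$, and has the same parity as $b(U,\mu)$.
\end{theo}

Baumbach, Chen and Henk \cite{BCH} proved generic finiteness for irreducible
$U$, and showed by a degree argument that the number is odd when $U$ is in
general position. For an example of a different kind, let $N\ge2$ and let
$U\subset S^2$ consist of $-e_3$ and the $2N$ vectors
$2^{-1/2}(\cos\frac{j\pi}N,\sin\frac{j\pi}N,1)$. If $-e_3$ carries more than two
thirds of the mass, then $\Delta(U,\mu)$ consists of $N$ points. So there is
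always a solution, and generically there are at least $N-1$.

These results do not characterize all cone-volume measures, and that problem
remains open. When $\Delta(U,\mu)$ is contractible, either outcome can occur.
Section~\ref{necessary} gives non-existence, whereas the trapezoid
$\{-\frac12\le y\le1,\ |x|\le1+y\}$ has three fifths of its cone-volume on an
essential line. We do not know whether Theorem~\ref{sharp} holds for $n\ge4$.

The proofs use one functional, defined on the possible facet areas.
Theorem~\ref{general} comes from its minima. Here we follow \cite{Zhu,BHZ} in
restricting the normals, and \cite{BLYZ} in estimating by means of John's
ellipsoid. Theorem~\ref{main} comes from its saddle points, which are detected
by the topology of low sublevel sets. That strategy is familiar from conformal
geometry \cite{DM}. Topological methods were applied to the supercritical $L_p$
Minkowski problem by Guang, Li and Wang \cite{GLW}, and to the discrete dual
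Minkowski problem by Monahan \cite{Mon}.

\section{Preliminaries}

This section collects the facts that will be used without proof. For convex
bodies we refer to Schneider \cite{Sch}. Volume is denoted by $V$, and
orthogonal projection onto $\xi$ by $\proj_\xi$.

The total mass of $V_K$ is $V(K)$, and $V_{\lambda K}=\lambda^nV_K$ for
$\lambda>0$. It therefore suffices to treat probability measures. If convex
bodies $K_j\ni o$ converge to a convex body $K$, then $S_{K_j}\to S_K$ weakly,
and hence $V_{K_j}\to V_K$ weakly. Every convex body is the intersection of its
supporting halfspaces with normals in $\supp S_K$. Minkowski's inequality states
that
\begin{equation}\label{minkowski}
\frac1n\int_{\sn}h_L\,dS_K\ge V(K)^{\frac{n-1}n}V(L)^{\frac1n}.
\end{equation}

Suppose $u_1,\dots,u_m$ are distinct unit vectors that span $\rn$, and
$\sigma_1,\dots,\sigma_m>0$ satisfy $\sum\sigma_iu_i=o$. By Minkowski's
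existence theorem, there is a polytope $P_\sigma$ with facet normals $u_i$ and
facet areas $\sigma_i$. Up to translation, it is unique and depends continuously
on $\sigma$.

Let $\xi,\xi'$ be complementary subspaces, $\dim\xi=k$, and let
$K_1\subset\xi$ and $K_2\subset\xi'$ be convex bodies of these subspaces that
contain $o$ and have unit volume there. The body
$K=\{x:\proj_\xi x\in K_1,\ \proj_{\xi'}x\in K_2\}$ is a linear image of
$K_1\times K_2$. The measure $S_K$ is concentrated on
$\supp S_{K_1}\cup\supp S_{K_2}$, and
\begin{equation}\label{product}
\frac{V_K}{V(K)}=\frac kn\,V_{K_1}+\frac{n-k}n\,V_{K_2};
\end{equation}
compare \cite[Lemma 7.2]{BLYZ}.

Next, let $\Phi$ be a $C^1$ function on a complete Riemannian manifold $M$, with
$\|d\Phi\|$ bounded away from zero outside a compact set. The deformation lemma
and the Morse relations \cite[Chapter I]{Cha} give the following.
\begin{itemize}
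\item[(M1)] If $-\infty<a<b\le\infty$ and $[a,b]$ contains no critical value,
then $\{\Phi\le a\}$ is a deformation retract of $\{\Phi\le b\}$.
\item[(M2)] Suppose $\Phi$ is smooth near its critical points, all of which are
non-degenerate, and $a$ lies below every critical value. Then the number of
critical points is finite, is at least $\dim H_*(M,\{\Phi\le a\};\mathbb Q)$,
and has the same parity as this dimension.
\end{itemize}

Finally, the {\it order complex} of a finite partially ordered set has the
chains as its simplices. If $f$ is an order preserving self-map with
$f(x)\ge x$ for all $x$, then the set and its image under $f$ have homotopy
equivalent order complexes \cite[Corollary 10.12]{Bjo}.

\section{The variational method}\label{variational}

Fix $U=\{u_1,\dots,u_m\}\subset\sn$, not contained in a closed hemisphere, and a
probability measure $\mu=\sum\gamma_i\delta_{u_i}$ with all $\gamma_i>0$. Put
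\[
E=\Big\{\tau\in\R^m:\sum\tau_iu_i=o\Big\},\qquad
\cC=E\cap(0,\infty)^m,
\]
and let $\Sigma$ be the set of $\sigma\in\cC$ with $\sum\sigma_i=1$. This is the
relative interior of a polytope $\overline\Sigma$ of dimension $m-n-1$. For
$\sigma\in\cC$ write $V(\sigma)=V(P_\sigma)$ and $h_i=h_{P_\sigma}(u_i)$, so
that $\sum h_i\sigma_i=nV(\sigma)$. Define
\[
\Phi_\mu(\sigma)=\frac{n-1}n\log V(\sigma)
-\sum_{i=1}^m\gamma_i\log\frac{\sigma_i}{n\gamma_i}.
\]
Since $V(\sigma)$ is homogeneous of degree $n/(n-1)$, the function $\Phi_\mu$ is
homogeneous of degree $0$.

\begin{lemma}\label{critical}
The function $\Phi_\mu$ is of class $C^1$ on $\cC$, and
\begin{equation}\label{derivative}
d\Phi_\mu(\sigma)\tau=\sum_{i=1}^m
\Big(\frac{h_i\sigma_i}{nV(\sigma)}-\gamma_i\Big)\frac{\tau_i}{\sigma_i},
\qquad\tau\in E.
\end{equation}
Its critical points on $\Sigma$ correspond bijectively to the polytopes $P$ with
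$o$ in their interior and $V_P=\mu$. Such a $P$ is homothetic to $P_\sigma$ for
the corresponding $\sigma$.
\end{lemma}

\begin{proof}
Let $W=V^{(n-1)/n}$ and $\ell_\sigma(\tau)=\frac1nV(\sigma)^{-1/n}\sum h_i\tau_i$.
On $E$, the linear form $\ell_\sigma$ is unaffected by translating $P_\sigma$,
and it depends continuously on $\sigma$. By \eqref{minkowski} we have
$W(\sigma')\le\ell_\sigma(\sigma')$, with equality for $\sigma'=\sigma$. Hence
\[
\ell_{\sigma'}(\sigma'-\sigma)\le W(\sigma')-W(\sigma)
\le\ell_\sigma(\sigma'-\sigma).
\]
Thus $W$ is $C^1$ with differential $\ell_\sigma$, which gives
\eqref{derivative}.

By homogeneity, $\sigma$ is critical on $\Sigma$ exactly when
\eqref{derivative} vanishes on all of $E$. This means that, for some $z\in\rn$,
\[
\frac{h_i}{nV(\sigma)}-\frac{\gamma_i}{\sigma_i}=z\cdot u_i,
\qquad i=1,\dots,m.
\]
Equivalently, some translate of $P_\sigma$, necessarily unique, has
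$h_i\sigma_i=nV(\sigma)\gamma_i$ for all $i$. Its support numbers are positive,
so it has $o$ in its interior, and its dilate of unit volume has cone-volume
measure $\mu$. Conversely, a polytope with $o$ in its interior and cone-volume
measure $\mu$ has $U$ as its set of facet normals, so it arises in this way.
\end{proof}

\begin{lemma}\label{jensen}
If $V(\sigma)=1$, then $\Phi_\mu(\sigma)\ge\int\log h_P\,d\mu$ for every
translate $P$ of $P_\sigma$ with $o$ in its interior.
\end{lemma}

\begin{proof}
By Jensen's inequality,
$\sum\gamma_i\log\frac{h_i\sigma_i}{n\gamma_i}\le\log\sum\frac{h_i\sigma_i}n=0$.
\end{proof}

\section{Necessary conditions for existence}\label{necessary}

Two obstructions will be needed. The first is a weak form of an inequality in
\cite{BH}. The second rests on the bound $1/(n+1)$ for a single cone of a
centered body, which is a case of the affine concentration inequality
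\cite{FHK,EF}. We include the short proofs.

\begin{lemma}\label{obstruction}
Let $K$ be a convex body with $o\in K$ and $V(K)=1$.
\begin{itemize}
\item[(a)] For every $u\in\sn$, we have $V_K(\{u\})\,V_K(\{-u\})\le(2n)^{-2}$.
\item[(b)] If $o$ lies in the convex hull of $v_1,\dots,v_k\in\sn$, then
$V_K(\{v_i\})\le1/(n+1)$ for some $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a=h_K(u)$ and $b=h_K(-u)$, and let $g(t)$ be the area of the section
$K\cap\{x\cdot u=t\}$. Since $g$ is log-concave, $g(t)g(a-b-t)\ge g(a)g(-b)$ on
$[-b,a]$. Therefore
\[
1=\int_{-b}^a\frac{g(t)+g(a-b-t)}2\,dt
\ge(a+b)\sqrt{g(a)g(-b)}\ge2\sqrt{ag(a)\,bg(-b)} .
\]
It remains to note that $ag(a)=nV_K(\{u\})$ and $bg(-b)=nV_K(\{-u\})$.

(b) Let $c$ be the centroid of $K$, and choose $u=v_i$ with $c\cdot u\le0$. Let
$f(t)=g(a-t)$ for $t\ge0$, with $a$ and $g$ as above. We may assume that
$A=f(0)$ is positive. The function $f_0(t)=A(1-At/n)_+^{n-1}$ has integral $1$,
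as does $f$. The body $K$ contains a cone over its facet that reaches the
opposite supporting hyperplane, so $f$ is supported in $[0,n/A]$. On the support
of $f$, the difference $f^{1/(n-1)}-f_0^{1/(n-1)}$ is concave, and it vanishes
at $0$. Hence there is a $t_0$ with $f\ge f_0$ before $t_0$ and $f\le f_0$ after
$t_0$. It follows that $\int(t-t_0)(f-f_0)\,dt\le0$, and so
\[
a\le a-c\cdot u=\int_0^\infty tf\,dt\le\int_0^\infty tf_0\,dt=\frac n{(n+1)A}.
\]
Thus $V_K(\{u\})=aA/n\le1/(n+1)$.
\end{proof}

\section{Minimizing the functional}

In this section we prove Theorems~\ref{general} and~\ref{supports}. The point is
that polytopes with normals in $\Omega$ can degenerate only along essential
subspaces.

\begin{lemma}\label{coercive}
Let $\Omega\subset\sn$ be closed, and let $\mu$ be a probability measure for
which every subspace essential for $\Omega$ is light. Suppose probability
measures $\mu_j$ converge weakly to $\mu$. Suppose the polytopes $P_j$ have unit
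volume, facet normals in $\Omega$, and John ellipsoids centered at $o$. If
$\diam P_j\to\infty$, then $\int\log h_{P_j}\,d\mu_j$ is not bounded above.
\end{lemma}

\begin{proof}
The John ellipsoid $E_j$ satisfies $E_j\subset P_j\subset nE_j$. Let
$a_{1j}\le\dots\le a_{nj}$ be its semi-axes. For $k=1,\dots,n-1$, let $\xi_{kj}$
be the span of the first $k$ axes and put $r_{kj}=a_{k+1,j}/a_{kj}\ge1$. After
passing to a subsequence, $\xi_{kj}\to\xi_k$, and for each $k$ the sequence
$r_{kj}$ is either bounded or tends to infinity. The second case occurs for at
least one $k$, because the volume is fixed and the diameter is unbounded.

We have $h_{E_j}(u)\ge a_{k+1,j}\dist(u,\xi_{kj})$. So, for each
$\delta\in(0,1)$ and all large $j$,
\begin{equation}\label{far}
h_{P_j}(u)\ge\frac\delta2\,a_{k+1,j}
\quad\text{whenever $u\in\sn$ and $\dist(u,\xi_k)>\delta$}.
\end{equation}

We claim that $\xi_k$ is essential if $r_{kj}\to\infty$. Otherwise, separation
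gives a $\delta\in(0,1)$ and a unit vector $z\notin\xi_k^\perp$ such that
$z\cdot u\le0$ on $\Omega_\delta(\xi_k)$. Together with \eqref{far}, this shows
that the point $\frac\delta2a_{k+1,j}z$ satisfies every facet inequality of
$P_j$. It therefore lies in $nE_j$, and so
\[
\frac\delta2\,a_{k+1,j}\,|\proj_{\xi_{kj}}z|\le n\,a_{kj}.
\]
This is impossible for large $j$, since $\proj_{\xi_k}z\ne o$.

Let $N_k=\{u\in\sn:\dist(u,\xi_k)\le\delta\}$. By the claim, we can fix $\delta$
so small that $\mu(N_k)<k/n$ for every $k$ with $r_{kj}\to\infty$. The sets
$N_k$ increase with $k$. Hence \eqref{far} and the bound $h_{P_j}\ge a_{1j}$
give
\[
\log h_{P_j}\ge\log\frac\delta2+\log a_{1j}
+\sum_{k=1}^{n-1}\big(1-\mathbf 1_{N_k}\big)\log r_{kj}.
\]
On the other hand,
\[
\log a_{1j}+\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)\log r_{kj}
=\frac1n\log(a_{1j}\cdots a_{nj}),
\]
and this is bounded below because $V(nE_j)\ge1$. Thus, with $C$ independent of
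$j$,
\[
\int\log h_{P_j}\,d\mu_j\ge-C+\sum_{k=1}^{n-1}
\Big(\frac kn-\mu_j(N_k)\Big)\log r_{kj}.
\]
Since $N_k$ is closed, $\limsup\mu_j(N_k)\le\mu(N_k)$. So the right side tends
to infinity.
\end{proof}

\begin{theo}\label{strict}
Let $\Omega\subset\sn$ be closed and not contained in a closed hemisphere. Let
$\mu$ be a probability measure concentrated on $\Omega$ for which every subspace
essential for $\Omega$ is light. Then $\mu=V_K$ for a convex body $K\ni o$ with
$\supp S_K\subset\Omega$.
\end{theo}

\begin{proof}
Fix a finite set $U_0\subset\Omega$ that positively spans $\rn$. Choose
probability measures $\mu_j\to\mu$ whose supports $U_j$ are finite and satisfy
$U_0\subset U_j\subset\Omega$. We apply Section~\ref{variational} to $U_j$ and
$\mu_j$.

First we bound the infimum of $\Phi_{\mu_j}$. Let $\gamma$ be the vector of
weights of $\mu_j$. As $|\sum\gamma_iu_i|\le1$, there is a vector $\sigma'\ge0$,
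supported on $U_0$ and bounded independently of $j$, such that
$\sigma=\gamma+\sigma'$ lies in $\cC$. The isoperimetric inequality bounds
$V(\sigma)$, and $\sigma_i\ge\gamma_i$. Hence $\inf\Phi_{\mu_j}\le C_0$, with
$C_0$ independent of $j$.

Let $A_j$ be the non-empty set of $\sigma\in\cC$ with $V(\sigma)=1$ and
$\Phi_{\mu_j}(\sigma)\le C_0$. By Lemmas~\ref{jensen} and~\ref{coercive}, there
is an $R$ such that $\diam P_\sigma\le R$ for all $\sigma\in A_j$ and all large
$j$. Fix such a $j$. The coordinates of $\sigma\in A_j$ are bounded above, being
facet areas of polytopes of diameter at most $R$. The inequality
$\Phi_{\mu_j}(\sigma)\le C_0$ then bounds them away from zero. So $A_j$ is
compact, and $\Phi_{\mu_j}$ attains its minimum over $\cC$ on $A_j$.

Lemma~\ref{critical} now gives a polytope $P_j\ni o$ with $V_{P_j}=\mu_j$ and
$\diam P_j\le R$. By Blaschke's selection theorem, a subsequence converges to a
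convex body $K\ni o$ of unit volume. Weak continuity gives $V_K=\mu$ and
$\supp S_K\subset\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $\Omega=\supp\mu$ and $|\mu|=1$. We show, by induction on the dimension,
that there is a solution with $\supp S_K\subset\Omega$. In dimension one, take
the segment $[-\mu(\{-1\}),\mu(\{1\})]$. If all essential subspaces are light,
apply Theorem~\ref{strict}.

Otherwise some subspace $\xi$ is critical and $\Omega\subset\xi\cup\xi'$ for a
complementary subspace $\xi'$, which is then critical too. Since $\Omega$
positively spans $\rn$, the set $\Omega\cap\xi$ positively spans $\xi$. It is
the support of the restriction $\mu_\xi$ of $\mu$ to $\xi$. A subspace
$\eta\subset\xi$ that is essential for $\Omega\cap\xi$ is essential for
$\Omega$. Moreover, $\eta$ is light, critical or heavy for $\mu_\xi$ in $\xi$
exactly when it is so for $\mu$ in $\rn$. If $\mu$ splits along $\eta$ with
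complement $\eta'$, then $\mu_\xi$ splits along $\eta$ with complement
$\eta'\cap\xi$. Hence $\mu_\xi$ satisfies the hypotheses in $\xi$, and likewise
for $\xi'$. The induction hypothesis and \eqref{product} complete the proof.
\end{proof}

The same induction, with $\Omega=\sn$ in Theorem~\ref{strict}, recovers the
theorem of \cite{CLZ} for measures on a hemisphere as well.

\begin{rem}\label{interior}
The origin is an interior point of the solution just constructed if
\[
\int_{\sn}|u-v|^{-1}\,d\mu(u)=\infty\qquad\text{for every }v\in\supp\mu,
\]
and in particular if $\mu$ is finitely supported. Indeed, if $o\in\partial K$,
then $h_K(v)=0$ for some $v\in\supp S_K\subset\supp\mu$. Thus
$h_K(u)\le|u-v|\diam K$, and the integral is at most $S_K(\sn)\diam K/n$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{supports}]
Suppose $o$ lies in the convex hull of $k\le n$ points of $\Omega$. Since
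$k<n+1$, there is a probability measure with support $\Omega$ that gives each of
these points mass greater than $1/(n+1)$. By Lemma~\ref{obstruction}(b), it is
not a cone-volume measure.

Now suppose there are no such points, and first assume that $\Omega$ is not
contained in a closed hemisphere. Let $0<\dim\xi<n$. By Carath\'eodory's
theorem, $o$ is not in the convex hull of the compact set $\Omega\cap\xi$. So
some non-zero $z\in\xi$ has $z\cdot u<0$ on $\Omega\cap\xi$, and by compactness
also on $\Omega_\delta(\xi)$ for small $\delta$. Hence $\xi$ is not essential,
and Theorem~\ref{strict} applies to every probability measure concentrated on
$\Omega$.

If $\Omega$ lies in a closed hemisphere, then $o$ is not in its convex hull.
Otherwise $o$ would be a convex combination of points of $\Omega$ in the
bounding hyperplane, and thus of at most $n$ of them. So there is a basis
$w_1,\dots,w_n$ of unit vectors in which every point of $\Omega$ has positive
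coordinates. The set $\Omega'=\Omega\cup\{-w_1,\dots,-w_n\}$ positively spans
$\rn$. Any convex combination of its points that equals $o$ involves all the
$-w_i$ and a point of $\Omega$. The previous paragraph therefore applies to
$\Omega'$.
\end{proof}

\section{The functional at infinity}

We return to the setting of Section~\ref{variational} and examine $\Phi_\mu$
near the boundary of $\Sigma$. Constants denoted by $C$ may depend on $U$ and
$\mu$.

Call a non-empty set $I\subset\{1,\dots,m\}$ {\it balanced} if
$\sum_{i\in I}\lambda_iu_i=o$ for some $\lambda_i>0$. Equivalently, the vectors
$u_i$, $i\in I$, positively span their linear hull $\xi_I$. The balanced sets
are the supports of the points of $\overline\Sigma$. They correspond, with
inclusion preserved, to the non-empty faces of $\overline\Sigma$. Let $\cB$ be
the family of balanced sets other than $\{1,\dots,m\}$, and put
\[
\kappa_I=\frac{\dim\xi_I}n-\sum_{i\in I}\gamma_i,\qquad I\in\cB .
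\]

The next lemma says that if the facets indexed by a balanced set are much larger
than the rest, then their cones fill almost exactly the critical proportion of
the volume, wherever the origin lies. This use of the divergence theorem goes
back to Henk and Linke \cite{HL}.

\begin{lemma}\label{gap}
There is a constant $C_U$, depending only on $U$, with the following property.
Let $I$ be balanced, let $\sigma\in\cC$, and suppose $o\in P_\sigma$. Then
\begin{equation}\label{width}
|\proj_{\xi_I}x|\le\frac{C_U\,V(\sigma)}{\min_{i\in I}\sigma_i}
\qquad\text{for all }x\in P_\sigma .
\end{equation}
If $I\in\cB$ and $I\subset J\subset\{i:u_i\in\xi_I\}$, then
\begin{equation}\label{share}
\Big|\sum_{i\in J}\frac{h_i\sigma_i}{nV(\sigma)}-\frac{\dim\xi_I}n\Big|
\le C_U\,\frac{\max_{i\notin I}\sigma_i}{\min_{i\in I}\sigma_i}.
\end{equation}
\end{lemma}

\begin{proof}
Since the $u_i$, $i\in I$, positively span $\xi_I$, the norm of any $y\in\xi_I$
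is at most a constant times $\max_{i\in I}y\cdot u_i$. For $y=\proj_{\xi_I}x$
and $i\in I$ we have $y\cdot u_i=x\cdot u_i\le h_i\le nV(\sigma)/\sigma_i$. This
proves \eqref{width}.

Let $F_i$ be the facet with normal $u_i$. The divergence theorem gives
\[
V(\sigma)\dim\xi_I=\sum_{i=1}^m\int_{F_i}\proj_{\xi_I}x\cdot u_i\,dx .
\]
For $i\in J$ the integral equals $h_i\sigma_i$. Estimating the other integrals
by \eqref{width}, and enlarging $C_U$, we get \eqref{share}.
\end{proof}

We now introduce logarithmic coordinates on $\Sigma$. They are modeled on the
positive Bergman complex of Ardila, Klivans and Williams \cite{AKW}. For each
balanced $I$, fix a point $b_I\in\overline\Sigma$ with support $I$. These points
are the vertices of a barycentric subdivision of $\overline\Sigma$. Thus each
$\sigma\in\Sigma$ can be written as
\begin{equation}\label{chain}
\sigma=\sum_{l=1}^r(s_l-s_{l+1})\,b_{I_l},\qquad
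1=s_1\ge\dots\ge s_r>s_{r+1}=0,
\end{equation}
where $I_1\subsetneq\dots\subsetneq I_r=\{1,\dots,m\}$ is a chain of balanced
sets. This expression is unique apart from zero terms. Define
\[
t_{I_l}=\log(s_l/s_{l+1})\quad\text{for }l<r,
\]
and $t_I=0$ for all other $I\in\cB$. The map $\sigma\mapsto t$ is a
homeomorphism of $\Sigma$ onto
\[
X=\{t\in[0,\infty)^{\cB}:\ \text{the support of $t$ is a chain}\}.
\]
The set $X$ is a union of closed orthants, one for each chain, and the inverse
map is smooth on each of them. We identify $\Sigma$ with $X$.

Give $\Sigma$ the Riemannian metric $\|\tau\|^2=\sum(\tau_i/\sigma_i)^2$. It is
complete, because $\sigma\mapsto(\log\sigma_i)$ embeds $\Sigma$ as a closed
submanifold of $\R^m$.

\begin{lemma}\label{slope}
On each orthant of $X$, and for each member $I$ of its chain,
\[
\Big\|\frac{\partial\sigma}{\partial t_I}\Big\|\le C
\qquad\text{and}\qquad
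\Big|\frac{\partial\Phi_\mu}{\partial t_I}-\kappa_I\Big|\le Ce^{-t_I}.
\]
Consequently, $|\Phi_\mu-\sum_{I\in\cB}\kappa_It_I|\le C$ on $X$.
\end{lemma}

\begin{proof}
Write $\sigma$ as in \eqref{chain}, with $I=I_k$ and $k<r$. Let $\beta$ be the
least positive coordinate of any of the points $b_J$. Then
\begin{equation}\label{sizes}
\sigma_i\ge\beta s_k\quad(i\in I),\qquad\qquad
\sigma_i\le s_{k+1}\quad(i\notin I).
\end{equation}
Increasing $t_I$ by $\theta$ multiplies $s_{k+1},\dots,s_r$ by $e^{-\theta}$ and
leaves $s_1,\dots,s_k$ fixed. Hence
\[
\frac{\partial\sigma}{\partial t_I}
=s_{k+1}b_I-\sum_{l>k}(s_l-s_{l+1})b_{I_l}=\tau-\sigma,
\]
where
\[
\tau=\sum_{l<k}(s_l-s_{l+1})b_{I_l}+s_kb_I .
\]
The vector $\tau$ vanishes outside $I$, and $|\tau_i-\sigma_i|\le s_{k+1}$ for
all $i$. By \eqref{sizes},
\[
|\tau_i/\sigma_i-1|\le\beta^{-1}e^{-t_I}\qquad\text{for }i\in I .
\]
This gives the first estimate.

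Translate $P_\sigma$ so that it contains $o$. The numbers
$p_i=h_i\sigma_i/(nV(\sigma))$ are then non-negative and have sum $1$. By
homogeneity and \eqref{derivative},
\[
\frac{\partial\Phi_\mu}{\partial t_I}=d\Phi_\mu(\sigma)\tau
=\sum_{i\in I}(p_i-\gamma_i)\frac{\tau_i}{\sigma_i}
=\sum_{i\in I}(p_i-\gamma_i)+O(e^{-t_I}).
\]
By \eqref{share} and \eqref{sizes}, we have
$\sum_{i\in I}p_i=\dim\xi_I/n+O(e^{-t_I})$. This gives the second estimate. The
last assertion follows by integrating from $t=0$, one coordinate at a time.
\end{proof}

\begin{lemma}\label{sublevel}
Suppose $\kappa_I\ne0$ for all $I\in\cB$. Then $\|d\Phi_\mu\|$ is bounded away
from zero outside a compact subset of $\Sigma$. For all sufficiently negative
$a$, the set $\{\sigma\in\Sigma:\Phi_\mu(\sigma)\le a\}$ is homotopy equivalent
to $\Delta(U,\mu)$.
\end{lemma}

\begin{proof}
Choose $R$ so large that $Ce^{-R}\le\frac12\min|\kappa_I|$. Outside the compact
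set $\{t\in X:\max t_I\le R\}$, some $t_I$ exceeds $R$. There Lemma~\ref{slope}
gives $\|d\Phi_\mu\|\ge\min|\kappa_I|/(2C)$. In particular, the critical values
form a bounded set.

Let $\cB^-=\{I\in\cB:\kappa_I<0\}$, and for $a<0$ put
\[
A_a=\{\Phi_\mu\le a\},\qquad
B_a=\Big\{t\in X:\sum\kappa_It_I\le a\Big\}.
\]
Map $B_a$ to the order complex of $\cB^-$ by discarding the coordinates outside
$\cB^-$ and normalizing the others to have sum $1$. This map is a homotopy
equivalence. Indeed, we can shrink the coordinates with $\kappa_I>0$ linearly to
zero, and then move radially until $\sum\kappa_It_I=a$. This deforms $B_a$,
within itself, onto a subset that is mapped homeomorphically onto the order
complex. As the map does not depend on $a$, all inclusions between the sets
$B_a$ are homotopy equivalences.

By (M1), the same is true of the sets $A_a$ for sufficiently negative $a$. By
Lemma~\ref{slope},
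\[
A_{a-2C}\subset B_{a-C}\subset A_a\subset B_{a+C}.
\]
The composite of the first two inclusions is a homotopy equivalence, and so is
the composite of the last two. Hence the middle inclusion is one as well. So
$A_a$ is homotopy equivalent to the order complex of $\cB^-$.

Finally, let $I\in\cB^-$ and $\bar I=\{i:u_i\in\xi_I\}$. Since
$\dim\xi_I/n<\sum_{i\in I}\gamma_i<1$, the subspace $\xi_I$ is proper,
essential and heavy. The set $\bar I$ is balanced, and
$\kappa_{\bar I}\le\kappa_I$. Thus $I\mapsto\bar I$ is an order preserving
self-map of $\cB^-$ with $\bar I\supset I$. Its image is isomorphic, by
$\bar I\mapsto\xi_I$, to the ordered set of heavy essential subspaces. The order
complex of $\cB^-$ is therefore homotopy equivalent to $\Delta(U,\mu)$.
\end{proof}

\section{Existence for the discrete problem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $|\mu|=1$. Assume first that $\supp\mu=U$ and that no $\kappa_I$ vanishes.
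If $\Phi_\mu$ had no critical point, then by Lemma~\ref{sublevel} and (M1),
every sublevel set would be a deformation retract of the convex set $\Sigma$. By
Lemma~\ref{sublevel} again, $\Delta(U,\mu)$ would be contractible. So there is a
critical point, and Lemma~\ref{critical} provides a solution.

In general, choose probability measures $\mu_j\to\mu$ with support $U$ for which
no $\kappa_I$ vanishes. This only requires avoiding finitely many hyperplanes in
the simplex of weights. There are finitely many essential subspaces and none is
critical for $\mu$, so $\Delta(U,\mu_j)=\Delta(U,\mu)$ for large $j$. Hence there
are polytopes $P_j\ni o$ with $V_{P_j}=\mu_j$.

Let $\sigma^j$ be the vector of facet areas of $P_j$, and let $S_j$ be the total
surface area. We may assume that $\sigma^j/S_j$ converges to a point of
$\overline\Sigma$, whose support $I$ is balanced. Suppose $\xi_I\ne\rn$. Then
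$\xi_I$ is essential, and
$\max_{i\notin I}\sigma^j_i/\min_{i\in I}\sigma_i^j\to0$. Applying
\eqref{share} with $J=\{i:u_i\in\xi_I\}$, we get $\mu(\xi_I)=\dim\xi_I/n$,
contrary to the hypothesis. So $\xi_I=\rn$. By \eqref{width}, the polytope $P_j$
lies in a ball of radius $C/S_j$ about $o$, and the isoperimetric inequality
bounds $S_j$ away from zero.

A subsequence of the $P_j$ therefore converges to a convex body $P\ni o$ with
$V_P=\mu$ and $\supp S_P\subset U$. This body is a polytope with facet normals
in $U$. If $\supp\mu=U$, then $h_P>0$ on $U$, so $o$ is an interior point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
One direction is Theorem~\ref{main}. For the other, let $|\mu|=1$ and suppose
$\Delta(U,\mu)$ is contractible, hence non-empty.

Suppose one of its vertices is a line $\R u$. Then $\pm u\in U$. Replace the
masses of $u$ and $-u$ by their average, which exceeds $1/(2n)$. This changes
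the mass of no subspace. By Lemma~\ref{obstruction}(a), the new measure is not a
cone-volume measure.

Otherwise $n=3$ and all vertices are planes, so there is exactly one, say $H$.
The set $U\cap H$ positively spans $H$. It is not of the form $\{\pm v,\pm w\}$,
since two light lines cannot carry mass greater than $2/3$. Hence it contains
three pairwise independent vectors that have $o$ in their convex hull. Give mass
$0.3$ to each of them and mass $0.09$ to a point of $U\setminus H$, and spread
the remaining $0.01$ over all of $U$. Every line then has mass at most $0.31$,
every plane other than $H$ has mass at most $0.4$, and $H$ is heavy. By
Lemma~\ref{obstruction}(b), this is not a cone-volume measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maximal}]
Add finitely many points outside $\eta$ to $\supp\mu$, so as to obtain a set
$U_1$ that positively spans $\rn$. If $\Delta(U_1,\mu)$ is empty, then
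Theorem~\ref{main} applies.

Suppose it has a vertex $\xi$. Then $\xi\ne\eta$, because $U_1\cap\eta$ lies in
an open hemisphere. For the same reason, $\eta$ has a basis of unit vectors
$w_1,\dots,w_k$ in which every point of $U_1\cap\eta$ has positive coordinates.
Put $U=U_1\cup\{-w_1,\dots,-w_k\}$. The set $U\cap\eta$ positively spans $\eta$,
and every balanced subset of it contains all the $-w_i$. So $\eta$ is essential
for $U$, but no smaller subspace of $\eta$ is. No larger subspace is heavy. Thus
$\eta$ is an isolated vertex of $\Delta(U,\mu)$, while $\xi$ is another vertex.
The complex is disconnected, and Theorem~\ref{main} applies.

For the last assertion, note that the subspaces containing $u$ are heavy and all
others are light. Take for $\eta$ a hyperplane that meets $\supp\mu$ only in $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Identify $\mu$ with its weight vector $\gamma$ in the open $(m-1)$-dimensional
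simplex. We first show that, for almost every $\gamma$, the function $\Phi_\mu$
is smooth near its critical points on $\Sigma$ and these are non-degenerate.

The volume and facet areas of a polytope with normals in $U$ are piecewise
polynomial in its support numbers \cite[Section 5.1]{Sch}. Hence $V(\sigma)$ is
a semialgebraic function. It is smooth outside a relatively closed semialgebraic
set $Z\subset\Sigma$ with $\dim Z<m-n-1$; see \cite{BCR}. For fixed $\sigma$,
the weights $\gamma$ for which $\sigma$ is critical are parametrized by the
position of $o$ in $P_\sigma$, so they form a set of dimension $n$. The weights
having a critical point in $Z$ therefore form a semialgebraic set of dimension
less than $m-1$.

Changing $\gamma$ by a vector $\varepsilon$ with $\sum\varepsilon_i=0$ changes
$d\Phi_\mu(\sigma)\tau$ by $-\sum\varepsilon_i\tau_i/\sigma_i$. If this vanishes
for all such $\varepsilon$, then $\tau$ is a multiple of $\sigma$, and so
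$\tau=0$ when $\tau$ is tangent to $\Sigma$. Thus, over $\Sigma\setminus Z$, the
map $(\sigma,\gamma)\mapsto d\Phi_\mu(\sigma)$ is transverse to the zero section
of the cotangent bundle. By Sard's theorem, the critical points in
$\Sigma\setminus Z$ are non-degenerate for almost every $\gamma$.

For almost every $\gamma$, no $\kappa_I$ vanishes either. Since $\Sigma$ is
contractible, Lemma~\ref{sublevel} gives, for sufficiently negative $a$,
\[
H_k(\Sigma,\{\Phi_\mu\le a\};\mathbb Q)\cong
\widetilde H_{k-1}(\Delta(U,\mu);\mathbb Q),\qquad k\ge0.
\]
The theorem now follows from (M2) and Lemma~\ref{critical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKW} F. Ardila, C. Klivans, and L. Williams,
{\it The positive Bergman complex of an oriented matroid},
European J. Combin. {\bf 27} (2006), 577--591.

\bibitem{BCH} T. Baumbach, Z. Chen, and M. Henk,
{\it On the solution sets of the cone-volume map}, arXiv:2610.21533.

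\bibitem{Bjo} A. Bj\"orner, {\it Topological methods},
Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy,
{\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{BH} K. J. B\"or\"oczky and P. Heged\H{u}s,
{\it The cone volume measure of antipodal points},
Acta Math. Hungar. {\bf 146} (2015), 449--465.

\bibitem{BHZ} K. J. B\"or\"oczky, P. Heged\H{u}s, and G. Zhu,
{\it On the discrete logarithmic Minkowski problem},
Int. Math. Res. Not. (2016), 1807--1838.

\bibitem{BHe} K. J. B\"or\"oczky and M. Henk,
{\it Cone-volume measure of general centered convex bodies},
Adv. Math. {\bf 286} (2016), 703--721.

\bibitem{BLYZ} K. J. B\"or\"oczky, E. Lutwak, D. Yang, and G. Zhang,
{\it The logarithmic Minkowski problem},
J. Amer. Math. Soc. {\bf 26} (2013), 831--852.

\bibitem{Cha} K.-C. Chang,
{\it Infinite Dimensional Morse Theory and Multiple Solution Problems},
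Birkh\"auser, 1993.

\bibitem{CLZ} S. Chen, Q.-R. Li, and G. Zhu,
{\it The logarithmic Minkowski problem for non-symmetric measures},
Trans. Amer. Math. Soc. {\bf 371} (2019), 2623--2641.

\bibitem{DM} Z. Djadli and A. Malchiodi,
{\it Existence of conformal metrics with constant $Q$-curvature},
Ann. of Math. {\bf 168} (2008), 813--858.

\bibitem{EF} K. Eller and A. Freyer,
{\it The affine subspace concentration inequality for centered convex bodies},
arXiv:2407.17799.

\bibitem{FHK} A. Freyer, M. Henk, and C. Kipp,
{\it Affine subspace concentration conditions for centered polytopes},
arXiv:2207.08477.

\bibitem{GLW} Q. Guang, Q.-R. Li, and X.-J. Wang,
{\it The $L_p$-Minkowski problem with super-critical exponents},
arXiv:2203.05099.

\bibitem{HL} M. Henk and E. Linke, {\it Cone-volume measures of polytopes},
Adv. Math. {\bf 253} (2014), 50--62.

\bibitem{LW} M. Lai and Z. Wang,
{\it A necessary condition for the logarithmic Minkowski problem in higher
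dimension}, arXiv:2601.18167.

\bibitem{LLSX} Y. Liu, X. Lu, Q. Sun, and G. Xiong,
{\it The logarithmic Minkowski problem in $\R^2$},
Pure Appl. Math. Q. {\bf 20} (2024), 869--902.

\bibitem{LSX} Y. Liu, Q. Sun, and G. Xiong,
{\it The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152.

\bibitem{Mon} C. Monahan,
{\it A topological approach to the discrete dual Minkowski problem},
arXiv:2611.13375.

\bibitem{OAI} OpenAI, {\it The logarithmic Brunn--Minkowski conjecture},
preprint, September 2026.

\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory},
second edition, Cambridge University Press, 2014.

\bibitem{Sta} A. Stancu, {\it The discrete planar $L_0$-Minkowski problem},
Adv. Math. {\bf 167} (2002), 160--174.

\bibitem{Zhu} G. Zhu, {\it The logarithmic Minkowski problem for polytopes},
Adv. Math. {\bf 262} (2014), 909--931.

\end{thebibliography}

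\end{document}
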